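# Sublinear Membership in Context-Free Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many letters of a word of known length $n$ must be queried to decide whether it belongs to a fixed context-free language. Aaronson, Grier and Schaeffer conjectured that the quantum query complexity of this task is never both $\omega(1)$ and $o(\sqrt n)$.

We disprove the conjecture. For every rational $c$ with $3/10<c<1/2$, we build a binary context-free language with quantum query complexity $\Theta(n^c)$. We also prove that a smaller gap does exist: every context-free language is either decided by $O(1)$ deterministic queries, or requires $\Omega(n^{1/3})$ randomized and $\Omega(n^{1/6})$ quantum queries for infinitely many $n$. It is undecidable which case holds.

## 1 Introduction

Suppose that a word is stored in an array of known length $n$, and that we pay for each cell that we inspect. Some context-free languages are then very cheap to decide. One query tells whether the middle letter is $1$. Others are expensive: detecting a $1$ anywhere takes $\Theta(n)$ classical or $\Theta(\sqrt n)$ quantum queries. This paper is about what lies between these two examples.

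For regular languages, nothing does. Aaronson, Grier and Schaeffer [2] proved that the quantum complexity of a regular language is constant, $\tilde\Theta(\sqrt n)$ or linear, and that its classical complexity is constant or linear. They also showed that context-free languages realize a dense set of quantum exponents in $[1/2,1]$. In their discussion of future work, they conjectured that the lower gap nevertheless survives:

> **Conjecture** [2]. No context-free language has quantum query complexity that is both $\omega(1)$ and $o(\sqrt n)$.

To our knowledge, no counterexample was known, and neither was any polynomial gap.

**Contributions.** We refute the conjecture and prove a weaker form of it. Table 1 gives examples.

**Theorem 1.1.**

1. *For every rational $c$ with $3/10<c<1/2$, some context-free language over $\{0,1\}$ has quantum query complexity $\Theta(n^c)$, and deterministic and randomized query complexity $\Theta(n^{2c})$. These bounds hold at all large lengths.*
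2. *Every context-free language either has deterministic query complexity $O(1)$, or requires $\Omega(n^{1/3})$ randomized and $\Omega(n^{1/6})$ quantum queries for infinitely many $n$.*

*Moreover, it is undecidable which case of (2) holds for a given grammar.*

The exponents in (1) and (2) do not meet. We leave open whether quantum exponents in $[1/6,3/10]$ occur.

Our starting point is the *guard* technique that Amarilli, Labbe and Paperman [3] introduced for regular languages under a regular promise. They take two words with opposite answers that differ in one factor, enclosed between two idempotent guards. Repeating one guard more often and the other less often slides this factor along the word. The length and the answers are unchanged, which yields a lower bound. If no such pair exists, a bounded prefix and suffix decide membership.

To prove (2), we replace idempotents by pumps in a parse tree. This raises two difficulties. A pump acts in two places at once, so sliding one letter displaces many others. Also, only the accepted word has a parse tree, so we lose control of the rejected one. We handle both by planting shifted copies of the rejected word inside the accepted word. After sliding, these copies reassemble the rejected word.

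The counterexample comes from making such copies impossible. Our rejected words contain a few long markers, which act as guards, and a sparse grid of zeros. The grid prevents a marker from appearing anywhere else. In return, pairs of markers tell a pushdown automaton where the grid must be. Membership then amounts to finding one wrong letter among $\Theta(n^{2c})$ fixed positions.

| Language | Classical | Quantum | See |
|---|---|---|---|
| The middle letter is $1$ | $O(1)$ | $O(1)$ | Example 3.2 |
| $L_\gamma$, for $3/5<\gamma<1$ | $\Theta(n^\gamma)$ | $\Theta(n^{\gamma/2})$ | Theorem 2.3 |
| Some letter in the first half is $1$ | $\Theta(n)$ | $\Theta(\sqrt n)$ | Example 3.2 |

*Table 1: Three kinds of context-free membership problems.*

**Related work.** The closest results are those of [2] and [3]. The latter classifies deterministic complexity under a regular promise as constant, logarithmic or linear. It treats neither grammars nor quantum queries. By Theorem 1.1(2), its logarithmic regime has no counterpart for context-free languages without a promise.

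Moshkov [10] studies decision trees for regular factorial languages. Ambainis et al. [4] and Lee and Santha [9] study how quantum complexity grows with the depth of a Dyck language or the size of a monoid. Jackman, Palit and Raskhodnikova [8] consider parenthesis languages in property testing, where words close to the language need not be classified.

We also borrow two classical tools: Parikh's theorem [11], and Hartmanis's use of grammars to detect invalid computations [7].

**Paper outline.** Section 2 fixes notation and states our results in structural form. Section 3 proves the gap, and Section 4 builds the counterexample. These two sections are independent. Section 5 proves undecidability, and Section 6 lists open questions.

## 2 Preliminaries and Main Result

Let $[n]=\{1,\dots,n\}$. Logarithms are in base two. For $L\subseteq\Sigma^*$, we write $D_L(n)$, $R_L(n)$ and $Q_L(n)$ for the deterministic, randomized and quantum query complexities of membership on words of length exactly $n$. The last two allow error $1/3$. Theorem 1.1 remains true if these functions are replaced by their running maxima, as in [3].

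**Partial words and relevant positions.** We follow the terminology of [3]. A *partial word* may contain a blank $\square\notin\Sigma$, and a *completion* replaces each blank by a letter. Two words of equal length form a *shattered pair* if exactly one of them is in $L$.

A position $p$ is *relevant* at length $n$ if some shattered pair of length $n$ differs only at $p$. Changing letters one at a time shows that the relevant positions determine membership.

**Sensitive sets.** A set $B\subseteq[n]$ is *sensitive* at $w\in\Sigma^n$ if $w$ forms a shattered pair with a word that agrees with it outside $B$. Consider lists of $T$ sets, all sensitive at one word, such that each position lies in at most $d$ of the sets. Let $F(n)$ be the supremum of $T/d$ over such lists, or $0$ if there are no sensitive sets. This is the *fractional block sensitivity*, and the next lemma is standard (see [1]).

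**Lemma 2.1.** *We have $R_L(n)\ge F(n)/3$ and $Q_L(n)=\Omega(\sqrt{F(n)})$.*

*Proof.* Run an algorithm with $k$ queries on $w$. Let $\omega_i$ be the probability of querying position $i$, or its total query magnitude in the quantum case. Then $\sum_i\omega_i\le k$. Every sensitive set has weight at least $1/3$ in the randomized case. It has weight $\Omega(1/k)$ in the quantum case, by the hybrid argument of [5]. Summing over the list gives $dk\ge T/3$ and $dk=\Omega(T/k)$, respectively. ∎

**Context-free prerequisites.** A *linear set* consists of a base vector plus all nonnegative integer combinations of finitely many period vectors. Parikh's theorem [11] says that the letter-count vectors of a context-free language form a finite union of linear sets.

The *history* of a Turing machine computation lists its configurations, with every second one reversed. The words that are not accepting histories of a given machine form a context-free language, whose grammar can be computed from the machine [7].

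**Result statement.** Given an integer $q\ge1$, the *anchors* at length $n$ are the real numbers $jn/q$ for $0\le j\le q$.

**Theorem 2.2.** *For every context-free language $L$, there is $q$ such that, at each length $n$, all relevant positions are within distance $O(F(n)^3)$ of an anchor. Moreover, exactly one of the following holds.*

1. ***Constant regime.*** *All relevant positions are within bounded distance of an anchor, and $D_L(n)=O(1)$.*
2. ***Polynomial regime.*** *$F(n)=\Omega(n^{1/3})$ for infinitely many $n$.*

**Theorem 2.3.** *For every rational $\gamma$ with $3/5<\gamma<1$, there is a context-free language $L_\gamma\subseteq\{0,1\}^*$ with the following property. For all large $n$, the words of length $n$ outside $L_\gamma$ are exactly the completions of one partial word, which has $\Theta(n^\gamma)$ non-blank letters.*

Theorem 2.2 and Lemma 2.1 give Theorem 1.1(2). In Theorem 2.3, membership is an OR of $\Theta(n^\gamma)$ literals on distinct variables. Its classical complexity is therefore $\Theta(n^\gamma)$, and its quantum complexity is $\Theta(n^{\gamma/2})$ [5, 6]. Taking $\gamma=2c$ gives Theorem 1.1(1).

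## 3 The Constant Regime

This section proves Theorem 2.2. We first define pumps, which play the role of guards. We then show that a relevant position far from the anchors forces many queries. Last, we show that an unbounded distance to the anchors must be linear infinitely often.

Fix a grammar in Chomsky normal form for $L\setminus\{\varepsilon\}$, and a letter $0\in\Sigma$. All constants depend only on these choices.

### 3.1 Pumps and Guards

A *marking* of a word $w$ is a nonempty set of positions $x_1<\dots<x_k$ that includes all positions with a letter other than $0$. We then write
$$w=0^{g_0}w_{x_1}0^{g_1}\cdots w_{x_k}0^{g_k},$$
and call $g\in\mathbb N^{k+1}$ the *gap vector*. Let $w[g']$ be the word with the same marked letters and gap vector $g'$. We write $|\cdot|$ for the $\ell_1$ norm of a vector.

**Lemma 3.1 (Pumps).** *There is an integer $h\ge1$ with the following property. For every $w\in L$ and every marking of size $k$, we can write*
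$$g=g^\circ+\sum_{i=1}^{\ell}\lambda_i\pi_i,$$
*where $\ell\le hk$, $\lambda_i\in\mathbb N$, $g^\circ,\pi_i\in\mathbb N^{k+1}$, $|g^\circ|\le hk$ and $1\le|\pi_i|\le h$. Further, $w[g^\circ+\sum_i\lambda'_i\pi_i]\in L$ for all $\lambda'\in\mathbb N^\ell$.*

We call the $\pi_i$ *pumps*, and the $\lambda_i$ their *multiplicities*.

*Proof.* For nonterminals $A,B$, the derivable forms $A\Rightarrow^*0^aB0^b$ make up a context-free language. Rename the zeros after $B$ and apply Parikh's theorem. This shows that the possible pairs $(a,b)$ form a finite union of linear sets. Fix such unions for all $A,B$, with nonzero periods. Let $h_0\ge1$ bound the norms of all bases and periods, and the number of periods in each linear set.

In a parse tree of $w$, keep the nonterminal nodes that have a marked position below them. They form a tree with $k$ leaves and $k-1$ branching nodes. Split it into $2k-1$ downward paths. Each starts at the root or at a child of a branching node, and ends at the first leaf or branching node that it meets.

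A path from $A$ to $B$ gives a derivation $A\Rightarrow^*0^aB0^b$. Its $a$ left zeros lie in the gap just before the first marked position below $B$. Its $b$ right zeros lie in the gap just after the last one. Each unmarked letter comes from exactly one path.

For each path, write $(a,b)$ as a base plus a combination of the periods of one linear set, and place these vectors in the two gaps concerned. The bases add up to $g^\circ$, and the periods are the pumps. Changing the multiplicities replaces each path by another derivation from $A$ to $B$, so the resulting word is in $L$. We can take $h=2h_0$. ∎

For a marked position $x$, let $\pi(x)$ be the sum of the entries of $\pi$ in the gaps to the left of $x$. The *slope* of $\pi$ at $x$ is $\pi(x)/|\pi|$.

Put $q=h!$, so that every slope is a multiple of $1/q$. Let $\delta_n(p)$ be the distance from $p$ to the nearest anchor. The *radius* $\rho(n)$ is the maximum of $\delta_n(p)$ over relevant positions, or $0$ if there are none.

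**Example 3.2.** The rules $S\to ASA\mid1$ and $A\to0\mid1$ generate the words whose middle letter is $1$. The word $0^i10^i$ has the pump $(1,1)$, of slope $1/2$, and its $1$ cannot be moved. Adding the rule $S\to SA$ gives the words with a $1$ in the first half, and provides the pump $(0,1)$, of slope $0$. Trading one copy of the first pump for two copies of the second moves the $1$ and preserves the length.

Two pumps with different slopes can thus be traded like the two guards of [3]. Away from the anchors, such pumps always exist.

**Lemma 3.3 (Guards).** *Let $w\in L\cap\Sigma^n$ have a marking of size $k$ containing $p$, and let $\Lambda\ge1$. If $\delta_n(p)>3h^2k\Lambda$, then two pumps of multiplicity at least $\Lambda$ have different slopes at $p$.*

*Proof.* Suppose that all pumps of multiplicity at least $\Lambda$ have the same slope $\alpha$, taking $\alpha=0$ if there are none. They produce some number $G$ of letters, of which $\alpha G$ are to the left of $p$. The remaining letters number $E\le k+hk+h^2k\Lambda\le3h^2k\Lambda$. Hence $n=G+E$ and $p=\alpha G+E'$ with $0\le E'\le E$. So $|p-\alpha n|\le E$. Since $\alpha n$ is an anchor, this is a contradiction. ∎

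### 3.2 Lower Bound Away from the Anchors

**Proposition 3.4.** *We have $\rho(n)=O(F(n)^3)$.*

We first reduce to shattered pairs with few nonzero letters.

**Lemma 3.5.** *Let $p$ be relevant at length $n$. There are words $w\in L$ and $z\notin L$ of length $n$ that differ only at $p$, and that are $0$ outside a set $S\ni p$ of size at most $3F(n)$.*

*Proof.* Choose such a pair with the fewest nonzero letters outside $p$. Let $i\neq p$ hold a nonzero letter. By minimality, writing $0$ at $i$ changes the membership of $w$ or of $z$. Each word has at most $F(n)$ sensitive singletons, so there are at most $2F(n)$ such positions. Finally, $F(n)\ge1$ because $p$ is relevant. ∎

*Proof of Proposition 3.4.* Let $p$ be relevant, and take $w,z,S$ from Lemma 3.5. Put
$$F=F(n),\quad s=|S|,\quad c_0=h^2,\quad T=\lfloor8c_0sF\rfloor+4c_0s^2+1,\quad\Lambda=c_0T.$$
Since $s\le3F$, we have $s\Lambda=O(F^3)$. It therefore suffices to derive a contradiction from
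$$\delta_n(p)>3h^2(2c_0+1)s\Lambda.$$

For $t\in[T]$, let
$$B_t=\{i+ct: i\in S,\ c\in\mathbb Z,\ 0<|c|\le2c_0\}\cap[n].$$
A given position lies in $B_t$ for at most $4c_0s$ values of $t$, because each pair $(i,c)$ accounts for at most one value. Call $t$ *good* if $B_t\cap S=\varnothing$. At most $4c_0s^2$ values are not good, so more than $8c_0sF$ are good.

We claim that, for every good $t$, the set $B_t$ is sensitive at $w$ or at $z$. One of the two words then has a list of more than $4c_0sF$ sensitive sets, with each position in at most $4c_0s$ of them. This contradicts the definition of $F$. It remains to prove the claim, so fix a good $t$.

*Planting copies of $z$.* Let
$$M=\{i+ct:i\in S,\ c\in\mathbb Z,\ |c|\le c_0\}\cap[n].$$
Since $t$ is good, each element of $M$ has a unique representation of this form. Define a word $y$ by putting $w_i$ at each $i\in S$, putting $z_i$ at each $i+ct\in M$ with $c\ne0$, and putting $0$ elsewhere. Then $y$ agrees with $w$ outside $B_t$. If $y\notin L$, the set $B_t$ is sensitive at $w$. So assume that $y\in L$.

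*Sliding.* The set $M$ is a marking of $y$ of size at most $(2c_0+1)s$. Lemma 3.3 gives pumps $\pi,\pi'$ of multiplicity at least $\Lambda$ with different slopes at $p$. Add $t|\pi'|$ copies of $\pi$ and remove $t|\pi|$ copies of $\pi'$. This is possible because $t|\pi|\le\Lambda$. We obtain a word $y'\in L$ of length $n$.

The marked letter at $x$ moves to $x+c(x)t$, where
$$c(x)=|\pi'|\,\pi(x)-|\pi|\,\pi'(x).$$
Both terms lie between $0$ and $h^2$, so $|c(x)|\le c_0$. The slopes differ at $p$, so $c(p)\ne0$.

Call a gap of $y$ *long* if $\pi$ or $\pi'$ has a nonzero entry there. A long gap contains at least $\Lambda\ge c_0t$ letters. The value $c(x)$ changes only across long gaps. It is $0$ before the first long gap and after the last one.

*Recovering $z$.* Let $i\in S$.

- If $c(i)=0$, then $i\neq p$, and $y'_i=w_i=z_i$.
- If $c(i)\ne0$, there is a long gap on each side of $i$. Hence $x=i-c(i)t$ lies in $[n]$, and thus in $M$. Fewer than $c_0t$ positions lie strictly between $x$ and $i$, so no long gap separates them. It follows that $c(x)=c(i)$, and the letter $y_x=z_i$ moves to position $i$.

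So $y'$ agrees with $z$ on $S$. Every marked letter moves to a position $i+ct$ with $i\in S$ and $|c|\le2c_0$. Hence $y'$ is $0$ outside $S\cup B_t$, as is $z$. Thus $y'\in L$ agrees with $z\notin L$ outside $B_t$, and $B_t$ is sensitive at $z$. ∎

### 3.3 Constant Upper Bound

**Proposition 3.6.** *If $\rho(n)=o(n)$, then $\rho$ is bounded.*

To prove this, we compare different lengths. For a real $r\ge1$, call $w\in\Sigma^n$ *$r$-anchored* if $w_p=0$ whenever $\delta_n(p)>r$.

Suppose that $n/q\ge2r+2$. The positions at distance more than $r$ from the anchors then form $q$ nonempty intervals. Given an integer $P\geq1$, let $w^+$ be obtained by inserting $0^P$ into each interval. The $j$-th anchor and the positions near it all move by $jP$. So $w\mapsto w^+$ is a bijection between the $r$-anchored words of lengths $n$ and $n+qP$. It preserves the distance of each of these positions to its anchor.

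**Lemma 3.7 (Stretching).** *There are constants $P$ and $C$ such that, for all $r\ge1$ and $n\ge Cr$, an $r$-anchored word $w\in\Sigma^n$ is in $L$ if and only if $w^+$ is.*

*Proof.* Let $V$ be the set of nonzero vectors in $\mathbb N^q$ of norm at most $h$, and let $\mathbf 1$ be the all-ones vector. Consider the real cones generated by subsets $V'\subseteq V$.

If the cone of $V'$ contains $\mathbf 1$, then $\mathbf 1$ is a nonnegative rational combination of $V'$. Choose $P$ so that $P\mathbf 1$ is a nonnegative integer combination of every such $V'$. The coefficients are then at most $P$. The other cones are closed and finite in number, so they are all at distance at least some $\epsilon>0$ from $\mathbf 1$.

Take $C\ge4q$, so that $w^+$ is defined. Suppose that $u\in\{w,w^+\}$ is in $L$. Mark its $k=O(r)$ positions within distance $r$ of an anchor, and apply Lemma 3.1. Exactly $q$ gaps are nonempty, and each has length $|u|/q+O(r)$. Pumps of positive multiplicity are supported on these gaps, so we can view them as elements of $V$.

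Let $V'$ consist of the vectors whose total multiplicity is at least $P$. The other pumps and the base contribute at most $|V|Ph+hk=O(r)$ letters. So $(|u|/q)\mathbf 1$ is within distance $O(r)$ of the cone of $V'$. If $C$ is large enough, this distance is less than $\epsilon|u|/q$, and the cone must contain $\mathbf 1$.

We can therefore add $P\mathbf 1$ to the gaps, or subtract it, while keeping all multiplicities nonnegative. Adding shows that $w\in L$ implies $w^+\in L$. Subtracting shows the converse. ∎

*Proof of Proposition 3.6.* Let $n$ be large and suppose that $r=\rho(n)\ge1$. Then $n-qP\ge Cr$. Take a shattered pair of length $n$ that differs only at a position $p$ with $\delta_n(p)=r$. Positions farther from the anchors are irrelevant, so we may set them to $0$ in both words.

By Lemma 3.7, this pair is the image of a shattered pair of length $n-qP$. That pair also differs at a single position, at distance $r$ from the anchors. Hence $\rho(n)\le\max\{1,\rho(n-qP)\}$ for all large $n$, and $\rho$ is bounded. ∎

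*Proof of Theorem 2.2.* The first assertion is Proposition 3.4. If $\rho$ is bounded, then boundedly many positions are relevant, and we query them all. Otherwise, Proposition 3.6 gives $\rho(n)=\Omega(n)$ for infinitely many $n$. At these lengths, Proposition 3.4 gives $F(n)=\Omega(n^{1/3})$. The two cases are exclusive by Lemma 2.1. ∎

## 4 The Intermediate Regime

We now prove Theorem 2.3. We first define programs made of guarded rules. We then give a short program whose solutions are the completions of one sparse partial word. Finally, we show that a single grammar can check both that such a program is written at the start of the input and that the rest of the input satisfies it. In this section, positions are *offsets*, counted from $0$.

### 4.1 Guarded Rules

Let $\Gamma=\{0,1,a,b\}$. A *pattern* is a partial word over $\Gamma$. Its blanks may be completed by any letter of the ambient alphabet $\Sigma\supseteq\Gamma$. A pattern *occurs* at an offset of a word if one of its completions starts there.

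**Definition 4.1.** A *rule* is a triple $(\alpha,\theta,\beta)$ of patterns. We call $\alpha$ and $\beta$ its *guards*, and $\theta$ its *stamp*. A word *obeys* the rule if the following holds for each of its factors $\alpha'u\beta'$, where $\alpha'$ and $\beta'$ complete $\alpha$ and $\beta$:
$$u=u_1\theta'u_2\quad\text{for some completion }\theta'\text{ of }\theta,\text{ with }|u_1|=|u_2|.$$
A *program* consists of a prefix in $\Gamma^*$, a suffix in $\Gamma^*$ and a finite list of rules. A word *satisfies* the program if it has this prefix and this suffix, and obeys every rule. The *size* of a program is its total length.

In short, the stamp must appear exactly halfway between any two occurrences of the guards.

**Proposition 4.2.** *For every large $N$, there are a program $\Pi_N$ of size $O(N^{3/5})$ and a pattern $\tau_N$ of length $N$ with $O(N^{3/5})$ non-blank letters, such that the words satisfying $\Pi_N$ are exactly the completions of $\tau_N$. Given $N$ in binary, a Turing machine can print $\Pi_N$ in time $N^{3/5}\operatorname{polylog}N$ and space $\operatorname{polylog}N$.*

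The exponent comes from the following count. Suppose that the guards begin with $1^m$. About $N/m$ evenly spaced zeros prevent them from occurring in unintended places. Now $U$ well-placed guards have about $U^2$ midpoints, so a stamp of length $W\approx N/U^2$ reaches all these zeros. The total cost is $N/m+Um+W$. It is balanced when $U\approx N^{1/5}$, $m\approx N^{2/5}$ and $W\approx N^{3/5}$.

### 4.2 A Program with Unforgeable Guards

We prove Proposition 4.2 in this subsection. Let $U$ be the largest power of two with $U^5\le N$. Put $m=U^2$ and $J=2U^2$.

The word will have $J+1$ *slots*, numbered from $0$ to $J$. Markers go in the slots of
$$Z=\{z\in\{0,\dots,J\}: U\text{ divides }z,\text{ or }z\le2U,\text{ or }z\ge J-2U\}.$$
This set has size $O(U)$. We use five *classes*: the set $E$ of even elements of $Z$, and its subsets
$$X=\{2i:1\le i<U\},\qquad Y=\{2Uj:2\le j<U\},\qquad X'=J-X,\qquad Y'=J-Y.$$
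All elements of $X$ precede those of $Y$, and all elements of $Y'$ precede those of $X'$. For $z>0$, let $d_z$ be the largest power of two dividing $z$.

**Claim 4.3.**

1. *If $z\in Z\setminus\{0,J\}$, then $z-d_z$ and $z+d_z$ are in $Z$, and both are divisible by $2d_z$.*
2. *The midpoints of the pairs in $(X\times Y)\cup(Y'\times X')$ are exactly the elements of $\{0,\dots,J\}\setminus Z$.*
3. *Every odd $z\in\{0,\dots,J\}$ is the midpoint of two distinct elements of $E$.*

*Proof.* For (1), divisibility follows from the definition of $d_z$. As $J$ is a power of two, $0\le z\pm d_z\le J$. If $U$ divides $z$, it divides $z\pm d_z$. If $z<2U$, then $z+d_z\le2U$. The case $z>J-2U$ is symmetric.

For (2), the midpoints of $X\times Y$ are the numbers $i+Uj$ with $1\le i<U$ and $2\le j<U$. These are the non-multiples of $U$ between $2U$ and $U^2$. By symmetry, $Y'\times X'$ gives the non-multiples of $U$ between $U^2$ and $J-2U$.

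Item (3) follows from (1) when $z\in Z$, and from (2) otherwise. ∎

**The pattern.** For $z\in Z$, the *marker* $\mu_z$ is $1^m$ followed by a label over $\{a,b\}$. The label has five flags, recording which classes contain $z$, and then the binary expansion of $z$ on $1+\log J$ digits. All markers have length $\sigma=m+6+\log J$, and $m<\sigma<2m$ for large $N$.

For a class $C$, let $\kappa_C$ be the pattern of length $\sigma$ that starts with $1^m$, requires the flag of $C$ to be set, and is blank elsewhere.

Write $N-\sigma=JW+r$ with $0\le r<J$. Then $W=\Theta(U^3)$, so $W>\sigma$ for large $N$. We need two more patterns:

- The *fence* $\varphi$ has length $W-\sigma$. It has a $0$ at offsets $0,m,2m,\dots$ and at its last offset, and is blank elsewhere.
- The *plug* is $\psi=\square^{m-1}\,0\,\square^{\sigma-m}$.

Let $s_z=\mu_z$ for $z\in Z$, and $s_z=\psi$ otherwise. Define
$$\tau_N=s_0\,\varphi\,s_1\,\varphi\cdots\varphi\,s_J\,0^r.$$
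This pattern has length $N$, and slot $z$ starts at offset $zW$. It has $O(U\sigma+JW/m+J)=O(U^3)$ non-blank letters.

**The program.** The program $\Pi_N$ has prefix $\mu_0$, suffix $\mu_J0^r$, and the following rules.

- **(R1)** $(\mu_{z-d_z},\ \mu_z,\ \mu_{z+d_z})$ for each $z\in Z\setminus\{0,J\}$.
- **(R2)** $(\kappa_E,\ \varphi\,\square^\sigma\varphi,\ \kappa_E)$.
- **(R3)** $(\kappa_X,\ \psi,\ \kappa_Y)$ and $(\kappa_{Y'},\ \psi,\ \kappa_{X'})$.
- **(R4)** $(\mu_0\square^{W-\sigma+1},\ c,\ \mu_1)$ for both $c=0$ and $c=1$.

Its size is $O(U\sigma+W+J)=O(U^3)$. It can be printed with a constant number of binary counters, in polylogarithmic time per letter on average. The next three claims complete the proof of Proposition 4.2.

**Claim 4.4.** *In every completion of $\tau_N$, the word $1^m$ occurs exactly at the offsets $zW$ with $z\in Z$.*

*Proof.* Consider $m$ consecutive offsets. They contain a $0$ if they meet the final block $0^r$, if they cross an end of a fence, or if they lie inside a fence. Otherwise they lie inside a slot. Since $\sigma<2m$, they then include offset $m-1$ of that slot, where a plug has a $0$. In a marker, the only occurrence of $1^m$ is at the start, because labels contain no $1$. ∎

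**Claim 4.5.** *Every completion of $\tau_N$ satisfies $\Pi_N$.*

*Proof.* The prefix and suffix are correct. Every guard begins with $1^m$. By Claim 4.4, the marker $\mu_z$ therefore occurs only at offset $zW$, and $\kappa_C$ occurs only at the offsets $zW$ with $z\in C$.

So whenever a rule (R1), (R2) or (R3) applies, its guards fill two slots $x<y$ such that $z=(x+y)/2$ is an integer. The factor between the guards contains slot $z$ and its two adjacent fences, and is centered on that slot. Rule (R1) asks for $\mu_z$, which is there. Rule (R2) asks for the two fences. Rule (R3) asks for a plug, which is there by Claim 4.3(2).

The rules (R4) never apply. Their first guard occurs only at offset $0$ and has length $W+1$, whereas $\mu_1$ occurs only at offset $W$. ∎

**Claim 4.6.** *Every word $v$ that satisfies $\Pi_N$ is a completion of $\tau_N$. In particular, $|v|=N$.*

*Proof.* Occurrences of different markers cannot overlap. They cannot start at the same offset, since their labels differ. If one starts inside the other at a later offset, its block $1^m$ meets the label of the other.

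The prefix and suffix place $\mu_0$ at offset $0$, and $\mu_J$ at some positive offset. Write the latter as $JW'$, where $W'$ is for now a rational number.

We show that $\mu_z$ occurs at offset $zW'$ for every $z\in Z$, by downward induction on $d_z$. By Claim 4.3(1) and the induction hypothesis, the markers $\mu_{z-d_z}$ and $\mu_{z+d_z}$ occur at offsets $(z-d_z)W'$ and $(z+d_z)W'$. They do not overlap, so (R1) applies. All markers have the same length, so it places $\mu_z$ at offset $zW'$. Taking $z=1$ shows that $W'$ is an integer.

Next, apply (R2) to $\mu_0$ and $\mu_2$. The stamp must fit between them, so $2W'-\sigma\ge2W-\sigma$, that is, $W'\ge W$. If $W'>W$, both rules (R4) apply to the same factor, and they require different middle letters. Hence $W'=W$ and $|v|=JW+\sigma+r=N$.

All markers are now in place. By Claim 4.3(3), rule (R2) puts a fence on both sides of every odd slot, and this accounts for all fences. By Claim 4.3(2), the rules (R3) put a plug in every slot outside $Z$. The suffix supplies $0^r$. ∎

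### 4.3 From Programs to a Grammar

We write programs over an alphabet $\Delta$, which consists of a disjoint copy of $\Gamma\cup\{\square\}$ and some separators. The prefix and suffix are written reversed. A rule $(\alpha,\theta,\beta)$ is written as $\beta$ reversed, then $\theta$, then $\alpha$ reversed. Let $\Sigma$ be any finite alphabet containing $\Gamma$, $\Delta$ and a further letter $\#$.

**Lemma 4.7 (Checking a program).** *There is a context-free language $K\subseteq\Sigma^*$ with the following property. Suppose that $H$ contains no $\#$, and that its letters from $\Delta$ spell a program $\Pi$. Then $H\#v\in K$ if and only if $v$ does not satisfy $\Pi$.*

*Proof.* We describe a nondeterministic pushdown automaton, which ignores the letters of $H$ outside $\Delta$. It can detect a wrong prefix or suffix by pushing the required word and comparing it with the start or the end of $v$.

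A factor $u$ between the guards of $(\alpha,\theta,\beta)$ violates the rule exactly when one of the following holds:

- $|u|<|\theta|$;
- $|u|-|\theta|$ is odd;
- $\theta=\theta_1c\theta_2$ and $u=u_1c'u_2$, where $c\in\Gamma$, $c'\ne c$ and $|u_1|-|\theta_1|=|u_2|-|\theta_2|$.

Each condition can be tested by reading $\theta$ and later $u$, using the finite control and one signed counter. In the last case, the counter is set to $|\theta_2|-|\theta_1|$, increased along $u_1$, decreased along $u_2$, and tested for zero.

The automaton guesses a rule and a condition. While reading that rule, it pushes $\beta$, sets up the counter above it, and pushes $\alpha$ on top, separating the three parts. It then skips to a guessed offset of $v$ and pops $\alpha$ against the input. It reads a factor $u$, tests the condition, and discards the counter. Finally, it pops $\beta$ against the input and accepts whatever follows. ∎

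It remains to ensure that $H$ contains the intended program. Let $\mathcal A$ be a deterministic Turing machine that receives $n$ in binary on its work tape. It prints letters of $\Delta$ and tally marks on a write-only tape.

If $\mathcal A$ accepts $n$, let $V_n$ be its history, in which each configuration is followed by the symbol printed at that step, if any. Configurations use letters outside $\Delta\cup\{\#\}$. Let $j=j_n$ be the number of tally marks printed. Provided that $|V_n|\le2^j$, define the *header*
$$H_n=V_n\ \bullet^{\,2^j-|V_n|}\ \diamond e\ \diamond e^2\ \diamond e^4\cdots\diamond e^{2^j},$$
where $\bullet$, $\diamond$ and $e$ are fresh letters. Its length is $3\cdot2^j+j$, and its letters from $\Delta$ are those printed by $\mathcal A$. Let $\mathcal H$ be the set of all headers.

**Lemma 4.8 (Checking a header).** *The complement of $\mathcal H$ is context-free, and a grammar for it can be computed from $\mathcal A$.*

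*Proof.* A word is in $\mathcal H$ exactly when it meets five conditions.

1. It has the displayed shape, and its first block of $e$'s has length one.
2. Its first part is an accepting history, with the correct printed symbols.
3. Each later block of $e$'s is twice as long as the previous one.
4. The number of blocks is the number of tally marks plus one.
5. The last block is as long as the part before the first $\diamond$.

Condition 1 is regular. Failure of condition 2 is context-free by [7]; the printed symbols are checked along with the transitions. Given condition 1, failure of each of the other three conditions is detected with one counter. We take the union of these languages. ∎

*Proof of Theorem 2.3.* On input $n$, let $\mathcal A$ compute
$$j=\lceil\gamma\log n\rceil\qquad\text{and}\qquad N=n-(3\cdot2^j+j+1).$$
If $N$ is too small for Proposition 4.2, the machine rejects. Otherwise it prints $\Pi_N$ and $j$ tally marks, and accepts.

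Since $\gamma<1$, we have $N\sim n$. The history has length at most $n^{3/5}\operatorname{polylog}n$. Since $\gamma>3/5$, this is at most $2^j$ for large $n$. Thus $H_n$ exists for all large $n$.

Let $\Sigma$ contain all the letters used, and add further letters so that $|\Sigma|=2^k$ for some $k$. Define $L$ as the union of three languages:

- the words with no $\#$;
- the words whose part before the first $\#$ is not in $\mathcal H$;
- the language $K$ of Lemma 4.7.

It is context-free by Lemmas 4.7 and 4.8. A word is outside $L$ exactly when it has the form $H_n\#v$, where $v$ satisfies the program printed on input $n$. By Proposition 4.2, these words are the completions of the partial words $H_n\#\tau_N$. The partial word for $n$ has length exactly $n$, and has
$$3\cdot2^j+j+1+O(N^{3/5})=\Theta(n^\gamma)$$
non-blank letters.

Finally, encode $\Sigma$ by a bijection with $\{0,1\}^k$. Let $L_\gamma$ consist of the encodings of the words of $L$, followed by fewer than $k$ arbitrary bits. This language is context-free. At each large length $kn+i$ with $0\le i<k$, its complement fixes $k$ bits for each non-blank letter of $H_n\#\tau_N$, and leaves all other bits free. ∎

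## 5 Undecidability of the Classification

The trichotomy of [3] is decidable. For grammars, even the two regimes of Theorem 2.2 cannot be told apart. The following result completes the proof of Theorem 1.1.

**Theorem 5.1.** *Fix a rational $\gamma$ with $3/5<\gamma<1$. Given a grammar whose language either is $\{0,1\}^*$ or has the property of Theorem 2.3, it is undecidable which case holds.*

*Proof.* Given a Turing machine $\mathcal M$, modify $\mathcal A$ so that it first simulates $\mathcal M$ on the empty tape for $\lfloor\log n\rfloor$ steps. It rejects if $\mathcal M$ has not halted. This adds only polylogarithmic time and space, and the resulting grammar is computable from $\mathcal M$.

If $\mathcal M$ never halts, then $\mathcal H$ is empty and the language is $\{0,1\}^*$. If $\mathcal M$ halts, the proof of Theorem 2.3 applies to all large $n$. ∎

## 6 Conclusion

The conjectured gap between constant and $\sqrt n$ quantum queries fails for context-free languages, and so does the gap between constant and linear classical queries. A polynomial gap remains, and the languages below it depend only on boundedly many letters near fixed fractions of the length.

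The main open question is the exact threshold. Consider the infimum of the exponents $c$ for which some context-free language has unbounded quantum query complexity $O(n^c)$. We have shown that it lies in $[1/6,3/10]$. Its classical analogue lies in $[1/3,3/5]$. Our counterexample also makes heavy use of nondeterminism, and we do not know whether the original conjecture holds for deterministic or unambiguous context-free languages.
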